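# A short proof that hyperbolic quotients distinguish $B_4$ and $\mathrm{MCG}(S_5)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mangioni and Sisto proved that non-elementary hyperbolic quotients distinguish the braid group $B_4$ from the braid groups on more strands, and the mapping class group of the five-punctured sphere from those of spheres with more punctures. We give an elementary proof of a stronger statement. In each case one explicit matrix group works for all $n$, and the images in question are cyclic.

## 1. Introduction

Let $B_n$ be the braid group on $n$ strands, and let $\mathrm{MCG}(S_n)$ be the orientation-preserving mapping class group of the $n$-punctured sphere. The paper [MS] culminates in the following result, which is the second theorem of its introduction and its Corollaries 6.2 and 6.3.

**Theorem (Mangioni–Sisto).**

1. For each $n\ge5$ there is a non-elementary hyperbolic quotient $Q$ of $B_4$ such that every homomorphism $B_n\to Q$ has virtually cyclic image.
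2. For each $n\ge6$ there is a non-elementary hyperbolic quotient $Q$ of $\mathrm{MCG}(S_5)$ such that every homomorphism $\mathrm{MCG}(S_n)\to Q$ has finite image.

Theirs is the only proof I know of. Their groups $Q$ are obtained by killing a large power of all Dehn twists, and the power depends on $n$. Hyperbolicity comes from earlier work on Dehn filling. To control torsion in $Q$, they construct cusped spaces for hierarchically hyperbolic groups, prove uniformity under filling, and use coarse injectivity. They finish with a case analysis whose last step uses composite rotating families.

We prove the following.

**Theorem 1.**

1. The non-elementary hyperbolic group $\mathrm{PSL}_2(\mathbb Z)$ is a quotient of $B_4$. For every $n\ge5$, every homomorphism $B_n\to\mathrm{PSL}_2(\mathbb Z)$ has cyclic image.
2. There is a non-elementary hyperbolic quotient $\Gamma$ of $\mathrm{MCG}(S_5)$ such that, for every $n\ge6$, every homomorphism $B_n\to\Gamma$ has cyclic image and every homomorphism $\mathrm{MCG}(S_n)\to\Gamma$ has finite cyclic image.

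The idea for (2) is to choose a hyperbolic quotient that embeds, as an abstract group, in the compact group $\mathrm U(3)$. For $n\geq 6$ the group $B_n$ contains two commuting copies of $B_3$, whereas $\mathrm U(3)$ has no two commuting non-abelian subgroups.

**What is new.** The new contributions are this proof and two improvements to the statement: the quotients do not depend on $n$, and the images are cyclic. The argument bypasses the other results of [MS], on cusped spaces and on torsion and automorphisms of Dehn fillings. We neither use nor reprove those results.

**Credit for the ingredients.** The group $\Gamma$ is classical. It is the complex hyperbolic lattice associated with five points of weight $2/5$ on the sphere, studied by Shimura, Yamazaki–Yoshida and Deligne–Mostow; see [DM], [dGF], and, for its description by reflections, [Mc]. We do not use their theorems, and we prove directly everything we need about $\Gamma$, including cocompactness. For cocompactness we use the standard method of reducing heights by reflections, as in [Al]. Lemma 2 below is well known. Much more is known about homomorphisms of braid groups with cyclic image [Li] and about their low-dimensional representations [Fo]. An analogue of Lemma 3 for $\mathrm{PU}(2,1)$ appears in [BLM].

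### Standard facts used

Apart from Schur's lemma and elementary algebra, we use only the following textbook facts.

**(F1) Presentations** [Bi, Chapter 1 and Theorem 4.5]. The group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$ and relations
$$\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad \sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|\ge2).$$
Put $\delta=\sigma_1\cdots\sigma_{n-1}$ and $\varepsilon=\sigma_{n-1}\cdots\sigma_1$. Then $\delta^n$ is central, and
$$\delta\sigma_i\delta^{-1}=\sigma_{i+1},\qquad \varepsilon\sigma_{i+1}\varepsilon^{-1}=\sigma_i\qquad(1\le i\le n-2).$$
In particular $\delta\varepsilon$ commutes with $\sigma_2,\dots,\sigma_{n-1}$. The group $\mathrm{MCG}(S_n)$ is the quotient of $B_n$ by the relations $\delta^n=\delta\varepsilon=1$.

**(F2) The modular group.** The group $\mathrm{PSL}_2(\mathbb Z)\cong\mathbb Z/2*\mathbb Z/3$ is non-elementary hyperbolic. As in any free product of cyclic groups, the centraliser of each non-identity element is cyclic.

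**(F3) The complex hyperbolic plane** [BH, II.10, I.8.19, III.H]. The negative lines of a Hermitian form of signature $(2,1)$ form a proper CAT($-1$) space with boundary $S^3$. The group $\mathrm{SU}(2,1)$ acts on it properly by isometries. By the Švarc–Milnor lemma, a discrete subgroup acting cocompactly is a hyperbolic group with boundary $S^3$, and so is non-elementary.

## 2. Proof of Theorem 1

**Lemma 2.** Let $\phi\colon B_n\to G$ be a homomorphism, and put $g_i=\phi(\sigma_i)$. If $g_i$ and $g_{i+1}$ commute for some $i$, then $\phi$ has cyclic image.

*Proof.* The braid relation gives $g_i=g_{i+1}$. Conjugating by powers of $\phi(\delta)$ gives $g_1=\dots=g_{n-1}$. ∎

*Proof of Theorem 1(1).* The assignment
$$\sigma_1,\sigma_3\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}$$
respects the braid relations, and these matrices generate $\mathrm{PSL}_2(\mathbb Z)$. So $\mathrm{PSL}_2(\mathbb Z)$ is a quotient of $B_4$.

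Let $n\ge5$, and let $\sigma_i\mapsto g_i$ be a homomorphism $B_n\to\mathrm{PSL}_2(\mathbb Z)$. If $g_1=1$, the image is trivial, because all the $g_i$ are conjugate. Otherwise $g_3$ and $g_4$ lie in the cyclic centraliser of $g_1$. They therefore commute, and Lemma 2 applies. ∎

**Lemma 3.** A non-abelian subgroup of $\mathrm U(3)$ has abelian centraliser.

*Proof.* Under this subgroup, $\mathbb C^3$ is a direct sum of irreducible representations, not all one-dimensional. So it is either irreducible or a sum of irreducibles of dimensions $2$ and $1$. By Schur's lemma, the algebra of matrices commuting with the subgroup is $\mathbb C$ or $\mathbb C\times\mathbb C$. ∎

Sections 3 and 4 prove the next proposition.

**Proposition 4.** The group $\mathrm{MCG}(S_5)$ has a non-elementary hyperbolic quotient $\Gamma$ that is isomorphic to a subgroup of $\mathrm U(3)$.

*Proof of Theorem 1(2).* Let $n\ge6$, and let $\sigma_i\mapsto g_i$ be a homomorphism $B_n\to\Gamma$. The subgroups $\langle g_1,g_2\rangle$ and $\langle g_4,g_5\rangle$ commute with each other. One of them is abelian by Lemma 3, so the image is cyclic by Lemma 2, with all $g_i$ equal. If the homomorphism factors through $\mathrm{MCG}(S_n)$, the relation $\delta\varepsilon=1$ gives $g_1^{2n-2}=1$. ∎

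## 3. The group $\Gamma$

Put $\omega=e^{i\pi/5}$ and $\tau=\omega+\omega^{-1}=(1+\sqrt5)/2$. We use the identities
$$\tau^2=\tau+1,\qquad \sqrt5=2\tau-1,\qquad \cos36^\circ=\frac\tau2,\qquad \cos72^\circ=\frac1{2\tau},\qquad \tau^2(\omega-1)^2=-\omega.$$

A dot denotes the standard bilinear product on $\mathbb C^2$. Give $\mathbb C\times\mathbb C^2$ the Hermitian form of signature $(2,1)$
$$\langle(h,z),(k,w)\rangle=\sqrt5\left(\frac{z\cdot\bar w}{2\tau}-h\bar k\right).$$
For $j\in\mathbb Z/5$, put
$$e_j=\left(\cos\frac{4\pi j}5,\ \sin\frac{4\pi j}5\right),\qquad r_j=\frac1{\sqrt5}\,(-1,\ 2\tau e_j).$$
The $e_j$ are the vertices of a regular pentagon. We have $\langle(h,z),r_j\rangle=h+z\cdot e_j$, and hence
$$\langle r_j,r_j\rangle=1,\qquad \langle r_j,r_{j\pm1}\rangle=-\tau,\qquad \langle r_j,r_{j\pm2}\rangle=0.\tag{1}$$

The complex reflection
$$s_j(x)=x+(\omega-1)\langle x,r_j\rangle\, r_j$$
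multiplies $r_j$ by $\omega$ and fixes $r_j^\perp$ pointwise. So it preserves the form, and $t_j=\omega^3s_j$ has determinant $\omega^{10}=1$. Define
$$\Gamma=\langle t_1,t_2,t_3,t_4\rangle\le\mathrm{SU}(2,1).$$

**Lemma 5.** The group $\Gamma$ is discrete, contains no scalar matrix other than $1$, and is isomorphic to a subgroup of $\mathrm U(3)$.

*Proof.* The Gram matrix of $r_2,r_3,r_4$ is
$$H=I-\tau A,\qquad A=\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix}.$$
The eigenvalues of $A$ are $0$ and $\pm\sqrt2$. So $H$ is invertible and $r_2,r_3,r_4$ is a basis. Taking products with this basis shows that
$$r_1=r_4+(\tau-1)(r_3-r_2).$$
Together with (1), this shows that $\Gamma\le\mathrm{SL}_3(\mathbb Z[\omega])$ in this basis. The field $\mathbb Q(\omega)$ contains no primitive cube root of unity, so the only scalar in $\Gamma$ is $1$.

Let $\alpha\mapsto\alpha'$ be the automorphism of $\mathbb Q(\omega)$ with $\omega'=\omega^3$. It commutes with complex conjugation, and $\tau'=-1/\tau$. Applied to matrix entries, it embeds $\Gamma$ in the unitary group of $H'=I+A/\tau$. Since $\tau>\sqrt2$, the matrix $H'$ is positive definite. Its unitary group is therefore compact and isomorphic to $\mathrm U(3)$.

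Finally, let $g$ range over a bounded subset of $\Gamma$, and let $\alpha$ be an entry of $g$. Then $\alpha$ is bounded, and so is $\alpha'$, by the compactness just noted. Thus all four conjugates $\alpha,\bar\alpha,\alpha',\overline{\alpha'}$ are bounded. Only finitely many elements of $\mathbb Z[\omega]$ satisfy such a bound, so $\Gamma$ is discrete. ∎

**Lemma 6.** The assignment $\sigma_j\mapsto t_j$, for $1\le j\le 4$, defines a surjection $\mathrm{MCG}(S_5)\to\Gamma$. Moreover $t_5\in\Gamma$.

*Proof.* Reflections in orthogonal vectors commute. For $k=j+1$, equation (1) gives
$$s_js_k(r_j)=\big(\omega+\tau^2(\omega-1)^2\big)r_j-\tau(\omega-1)r_k=-\tau(\omega-1)r_k.$$
So $s_js_k$ conjugates $s_j$ to $s_k$, which is the braid relation. The $t_j$ satisfy the same relations, and we obtain a surjection $B_5\to\Gamma$.

Let $g$ be the image of $\delta^5$ or of $\delta\varepsilon$. By (F1), $g$ commutes with $s_2,s_3,s_4$. Hence it preserves the image $\mathbb Cr_j$ of $s_j-1$ for $j=2,3,4$. Since
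$$(s_3-1)r_2=(s_3-1)r_4=-\tau(\omega-1)r_3\neq0,$$
its eigenvalues on these three lines agree. So $g$ is scalar, and $g=1$ by Lemma 5. The surjection therefore factors through $\mathrm{MCG}(S_5)$.

Let $d\in\Gamma$ be the image of $\delta$. It conjugates $s_1,s_2$ to $s_2,s_3$, so it maps the lines $\mathbb Cr_1,\mathbb Cr_2$ to $\mathbb Cr_2,\mathbb Cr_3$. It therefore maps $\{r_1,r_2\}^\perp=\mathbb Cr_4$ to $\{r_2,r_3\}^\perp=\mathbb Cr_5$. Hence $t_5=dt_4d^{-1}\in\Gamma$. ∎

## 4. Cocompactness

Each negative line is spanned by a unique vector $(1,p)$. This identifies the complex hyperbolic plane with the ball
$$\mathbb B=\{p\in\mathbb C^2:\ |p|^2<2\tau\},\qquad 2\tau=3.236\ldots$$

**Lemma 7.** Every $\Gamma$-orbit in $\mathbb B$ meets the compact subset $\{|p|^2\le25/8\}$ of $\mathbb B$.

*Proof.* Since $\Gamma$ is discrete, it acts properly. So each orbit contains a point $p$ with $|p|$ minimal. Write $p=a+ib$ with $a,b\in\mathbb R^2$. It suffices to show that $|a|,|b|\le5/4$. Put
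$$y_j=u_j+iv_j,\qquad u_j=\frac{1+a\cdot e_j}{\sqrt5},\qquad v_j=\frac{b\cdot e_j}{\sqrt5}.$$

*The inequality given by minimality.* All five $t_j$ lie in $\Gamma$, and $s_j$ acts on $\mathbb B$ as $t_j$ does. Write $s_j^{\pm1}(1,p)=h\,(1,q)$. The formula for $s_j$ gives
$$h=1+(1-\omega^{\pm1})y_j.$$
Invariance of the form gives $|h|^2(2\tau-|q|^2)=2\tau-|p|^2$. Since $|q|\ge|p|$, we get $|h|\ge1$. Using $1-\omega^{\pm1}=\frac12|1-\omega|^2(1\mp i\cot18^\circ)$, we compute
$$0\le|h|^2-1=|1-\omega|^2\left(|y_j|^2+u_j\pm v_j\cot18^\circ\right).$$
This holds for both signs, and $\cot18^\circ=3.07\ldots>3$. Therefore
$$3|v_j|\le|y_j|^2+u_j\qquad\text{for all }j\in\mathbb Z/5.\tag{2}$$

*The real part.* Since $|p|<2$, we have $u_j>-1$ and $|v_j|<1$. By (2),
$$u_j(1+u_j)\ge3|v_j|-v_j^2\ge0.$$
So $u_j\ge0$, that is, $-a\cdot e_j\le1$, for every $j$. Some $e_j$ makes an angle of at most $36^\circ$ with $-a$. Hence
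$$|a|\le\frac1{\cos36^\circ}=1.236\ldots<\frac54.$$

*The imaginary part.* The vertices of a regular pentagon satisfy $\sum_je_j=0$ and $\sum_j|p\cdot e_j|^2=\frac52|p|^2$. So $\sum_j|y_j|^2=1+\frac12|p|^2$ and $\sum_ju_j=\sqrt5$. Summing (2) over $j$ gives
$$\frac3{\sqrt5}\sum_j|b\cdot e_j|\le1+\frac{|p|^2}2+\sqrt5<1+\tau+\sqrt5=3\tau.\tag{3}$$

The ten vectors $\pm e_j$ form a regular decagon. Choose one of them, $f$, making an angle of at most $18^\circ$ with $b$. The five consecutive vertices centred at $f$ include exactly one vector from each pair $\pm e_j$, and their sum is
$$(1+2\cos36^\circ+2\cos72^\circ)f=2\tau f.$$
Thus $\sum_j|b\cdot e_j|\ge2\tau\,b\cdot f\ge2\tau|b|\cos18^\circ$. With (3), this gives
$$|b|<\frac{\sqrt5}{2\cos18^\circ}=1.175\ldots<\frac54.\qquad∎$$

*Proof of Proposition 4.* By Lemma 6, $\Gamma$ is a quotient of $\mathrm{MCG}(S_5)$. By Lemmas 5 and 7 it is discrete and cocompact, so it is non-elementary hyperbolic by (F3). By Lemma 5 it embeds in $\mathrm U(3)$. ∎

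This completes the proof of Theorem 1.

**Remark.** Theorem 1 also gives the more technical statement [MS, Theorem 6.1]. For $n\ge6$, that statement is contained in Theorem 1(2). For $n=5$, it asks that the quotient in Theorem 1(1) factor through $B_4/\langle\delta^4\rangle$, which is the stabiliser of a puncture in $\mathrm{MCG}(S_5)$. This holds because $\delta\in B_4$ maps to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, which has order $2$ in $\mathrm{PSL}_2(\mathbb Z)$.

## References

[Al] D. Allcock, *New complex- and quaternion-hyperbolic reflection groups*, Duke Math. J. 103 (2000), 303–333.

[Bi] J. S. Birman, *Braids, Links, and Mapping Class Groups*, Annals of Mathematics Studies 82, Princeton University Press, 1974.

[BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BLM] S. Bronstein, T. Le Fils and A. Maret, *Pure mapping class group fixed points in* $\mathrm{PU}(2,1)$, arXiv:2611.09874.

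[DM] P. Deligne and G. D. Mostow, *Monodromy of hypergeometric functions and non-lattice integral monodromy*, Publ. Math. IHÉS 63 (1986), 5–89.

[Fo] E. Formanek, *Braid group representations of low degree*, Proc. London Math. Soc. (3) 73 (1996), 279–322.

[dGF] O. de Gaay Fortman, *Hyperbolic geometry and real moduli of five points on the line*, Moduli 2 (2025), e20.

[Li] V. Lin, *Braids and permutations*, arXiv:math/0404528.

[MS] G. Mangioni and A. Sisto, *Cusped spaces for hierarchically hyperbolic groups, and applications to Dehn filling quotients*, arXiv:2602.23275.

[Mc] C. T. McMullen, *Braid groups and Hodge theory*, Math. Ann. 355 (2013), 893–946.
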